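\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\providecommand{\abs}[1]{\left\vert#1\right\vert}
\providecommand{\nm}[1]{\left\Vert#1\right\Vert}
\providecommand{\bro}[1]{\left\langle#1\right\rangle}
\def\dt{\partial_t}
\def\p{\partial}
\def\ls{\lesssim}
\def\na{\nabla}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\V{\mathbb{V}}
\def\en{\mathcal{E}}
\def\di{\mathcal{D}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ww{\mathscr{W}}

\begin{document}

\title{A short proof of the stability of sessile drops with contact points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tice and Wu showed that a two-dimensional Stokes drop with dynamic contact points and angles, started near equilibrium, exists for all time and converges exponentially to a translate of the equilibrium. We give a short, self-contained proof of their theorem, in their coordinates and norms. The implicit function theorem expresses every unknown in terms of the velocity of the free surface. This velocity solves a single parabolic equation with a positive self-adjoint linearization, which we solve for all time by one contraction. No nonlinear energy estimates, local existence theory, or continuation argument are needed, and the full energy is shown to decay.
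\end{abstract}

\maketitle

\section{Problem formulation}

A planar drop of viscous incompressible fluid sits on a horizontal line and at time $t$ fills the region
\[
\Omega(t)=\{z\in\R^2: L(t)<z_1<R(t),\ 0<z_2<\zeta(t,z_1)\},
\]
where $\zeta$ vanishes at the contact points $L(t)$ and $R(t)$. Its top is $\Sigma(t)$, its bottom is $\Sigma_b(t)$, and its outward unit normal is $\nu$. The velocity $u$ and the pressure $P$, from which the hydrostatic part has been removed, determine the stress $S(P,u)=P\,\mathrm{Id}-\mu\mathbb{D}u$, where $\mathbb{D}u=\na u+\na u^T$.

The viscosity $\mu$, gravity $g$, surface tension $\sigma$ and slip coefficient $\beta$ are positive, and the wetting energy satisfies $0<[\gamma]<\sigma$. The inverse response function $\ww$ is an increasing $C^2$ diffeomorphism of $\R$ with $\ww(0)=0$, and we set $\kappa=\ww'(0)>0$. The equations of motion are
\begin{equation}\label{euler}
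\begin{cases}
\na\cdot S(P,u)=0,\quad \na\cdot u=0&\text{in }\Omega(t),\\
S(P,u)\nu=\big(g\zeta-\sigma\p_{z_1}(\sin\theta)\big)\nu,\quad \dt\zeta+u_1\p_{z_1}\zeta=u_2&\text{on }\Sigma(t),\\
u_2=0,\quad S(P,u)_{12}+\beta u_1=0&\text{on }\Sigma_b(t),\\
\ww(\dt L)=\sigma\cos\theta|_{L}-[\gamma],\quad \ww(\dt R)=[\gamma]-\sigma\cos\theta|_{R},
\end{cases}
\end{equation}
with $\theta=\arctan\p_{z_1}\zeta$. They conserve the mass $M=\abs{\Omega(t)}$.

\subsection{Background and model discussion}

The combination of Navier slip with a dynamic contact angle was proposed by Ren--E \cite{RE}. For Stokes flow in a vessel, Guo--Tice \cite{GT} proved stability by a nonlinear energy method, and Zheng--Tice \cite{ZT} built the matching local solutions by regularization and Galerkin approximation. Tice--Wu \cite{TW} treated the drop \eqref{euler}. They estimate the nonlinearities of the twice differentiated system term by term, import further estimates from \cite{GT}, and appeal to a variant of \cite{ZT} for local existence. The energy method has since been carried to Navier--Stokes flow in vessels \cite{GT2,GTWYZ} and in drops \cite{Y1,Y2}. See also \cite{BCG} for Darcy flow, \cite{GTY} for three dimensions, and \cite{GKLMS} for a wedge with fixed contact angle.

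Without contact points, it is classical to reduce capillary Stokes flow to a parabolic equation for the interface; see G\"unther--Prokert \cite{GP}. Stability for such equations follows from maximal regularity \cite{Lu}. Abels--Rauchecker--Wilke \cite{ARW} used this approach for the Mullins--Sekerka problem with a fixed right contact angle. Our purpose is to make a reduction of this kind for \eqref{euler}. We know of no earlier one.

\subsection{Equilibrium}

Let $I=(-\ell,\ell)$ and let a prime denote $\p_1$. We fix an equilibrium of mass $M$, that is, a constant $P_0$ and a function $\zeta_0\in C^\infty(\bar I)$, positive in $I$, such that
\begin{equation}\label{equil}
m:=P_0-g\zeta_0=-\sigma\Big(\frac{\zeta_0'}{b}\Big)'=-\frac{\sigma\zeta_0''}{b^3},\qquad \zeta_0(\pm\ell)=0,\qquad \frac{\sigma}{b(\pm\ell)}=[\gamma],\qquad\int_I\zeta_0=M,
\end{equation}
where $b=(1+\abs{\zeta_0'}^2)^{1/2}$. For its construction see \cite{Fi,TW}; we use only \eqref{equil}. Note that $\zeta_0'(\pm\ell)\ne0$.

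The domain $\Omega_0=\{x_1\in I,\ 0<x_2<\zeta_0(x_1)\}$ has top $\Sigma_0$, bottom $\Sigma_{0b}$, and two acute corners. Functions on $\Sigma_0$ or $\Sigma_{0b}$ are regarded as functions on $I$, and boundary integrals are taken with respect to $dx_1$.

\subsection{Geometric reformulation}

We keep the coordinates of \cite{TW}. Put $J_1=(R-L)/2\ell$, and write the height of the drop above $J_1x_1+(R+L)/2$ as $\zeta=\zeta_0(x_1)+\eta(t,x_1)$, so that $\eta(t,\pm\ell)=0$. Let $E$ be an extension operator that is bounded from $H^s(I)$ to $H^s(\R)$ for $0\le s\le3$, and let $\mathcal P$ be the Poisson extension to the upper half-plane. The map from $\Omega_0$ to $\Omega(t)$ is
\[
\Pi(x)=\Big(J_1x_1+\frac{R+L}{2},\ x_2+\chi\bar\eta\Big),\qquad \chi=\frac{x_2}{\zeta_0(x_1)},\qquad \bar\eta(x)=\mathcal PE\eta\,(x_1,\zeta_0(x_1)-x_2).
\]
Set $\A=(\na\Pi)^{-T}$ and $J=\det\na\Pi$. A subscript $\A$ on a differential operator means that $\p_i$ is replaced by $\A_{ij}\p_j$.

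\subsection{Perturbation form}

Let $p=P-P_0$, $l=L+\ell$ and $r=R-\ell$. Let $a$ be the affine function of $x_1$ with $a(-\ell)=\dt l$ and $a(\ell)=\dt r$, and set
\[
N=(-\zeta',J_1),\qquad N_0=(-\zeta_0',1),\qquad \tau=\frac{(J_1,\zeta')}{(J_1^2+\abs{\zeta'}^2)^{1/2}},\qquad k[\eta]=\frac1M\int_I\eta .
\]
Since $\tau=(\cos\theta,\sin\theta)$, we have $\p_{z_1}(\sin\theta)N=\tau'$. Thus \eqref{euler} becomes
\begin{equation}\label{sys}
\begin{cases}
\na_\A\cdot S_\A(p,u)=0,\quad\na_\A\cdot u=0&\text{in }\Omega_0,\\
S_\A(p,u)N=(g\zeta-P_0)N-\sigma\tau',\quad J_1\dt\eta=u\cdot N+a\zeta'&\text{on }\Sigma_0,\\
u_2=0,\quad S_\A(p,u)_{12}+\beta u_1=0&\text{on }\Sigma_{0b},\\
\ww(a(\pm\ell))=\pm\big([\gamma]-\sigma\tau_1(\pm\ell)\big),
\end{cases}
\end{equation}
and the condition that the drop has mass $M$ reads
\begin{equation}\label{mass}
J_1=(1+k[\eta])^{-1}.
\end{equation}
This is the perturbed system of \cite{TW}, with the Taylor remainders left unexpanded.\footnote{The transformed slip condition is printed in \cite{TW} with a normal of length $J_1$, which replaces $\beta$ by $\beta/J_1$. To cover that version, delete the factor $J_1$ from the friction term in \eqref{Phi}. Nothing else changes.}

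\section{Main results and discussion}

\subsection{Energy and dissipation}

Fix $0<\delta<1$. The weighted spaces $W^k_\delta$ on $\Omega_0$ and their trace spaces $W^{k-1/2}_\delta$ on $I$ are recalled in Appendix \ref{app}. Constants, including those implicit in $\ls$, are called universal if they depend only on $\delta$, $E$ and the parameters of the problem. We collect the contact point terms in
\[
c_j=|\dt^{j+1}l|^2+|\dt^{j+1}r|^2+\sum_\pm\Big(|\dt^j\eta'(\pm\ell)|^2+|\dt^ju(\pm\ell,0)\cdot (N/b)(\pm\ell)|^2\Big).
\]
The energy and dissipation of \cite{TW} are
\begin{align*}
\en={}&\sum_{j=0}^2\|\dt^j\eta\|_{H^1}^2+\nm{u}_{W^2_\delta}^2+\nm{p}_{W^1_\delta}^2+\nm{\eta}_{W^{5/2}_\delta}^2+\nm{\dt u}_{H^1}^2+\nm{\dt p}_{L^2}^2+\nm{\dt\eta}_{H^{3/2}}^2+c_0+c_1,\\
\di={}&\sum_{j=0}^2\Big(\|\dt^ju\|_{H^1}^2+\|\dt^ju\|_{L^2(\Sigma_{0b})}^2+\|\dt^jp\|_{L^2}^2+\|\dt^j\eta\|_{H^{3/2}}^2+c_j\Big)\\
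&+\sum_{j=0}^1\Big(\|\dt^ju\|_{W^2_\delta}^2+\|\dt^jp\|_{W^1_\delta}^2+\|\dt^j\eta\|_{W^{5/2}_\delta}^2\Big)+\|\dt^2\eta\|_{W^{3/2}_\delta}^2+\|\dt^3\eta\|_{W^{1/2}_\delta}^2 .
\end{align*}
By a \emph{solution} we mean a solution of \eqref{sys}--\eqref{mass} for which $\en$ is bounded and $\di$ is integrable on compact time intervals. Its \emph{initial data} are $l(0)$, $r(0)$ and the initial values of the functions appearing in $\en$.

These values are not independent. Data are \emph{compatible} if they satisfy \eqref{mass}, \eqref{sys}, and the weak form of the time derivative of \eqref{sys}; the precise condition is \eqref{compat}. This is implicit in \cite{TW}, and it costs no generality: we will prove that small data attained by any solution are compatible.

\subsection{Main theorem}

\begin{theorem}\label{main}
Fix $0<\delta<1$. There are universal constants $\vartheta,\lambda>0$ such that all compatible data with $\en(0)\le\vartheta$ launch a unique global solution, and
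\begin{equation}\label{est}
\sup_{t\ge0}e^{\lambda t}\en(t)+\int_0^\infty e^{\lambda t}\di(t)\,dt\ls\en(0).
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.1]{TW}, where the exponential weight multiplies only
\[
\sum_{j=0}^2\|\dt^j\eta\|_{H^1}^2+\nm{u}_{H^1}^2+\nm{u_1}_{L^2(\Sigma_{0b})}^2+\nm p_{L^2}^2+c_0\ls\en .
\]
By \eqref{est} and \eqref{mass}, $l$ and $r$ have a common limit, so the drop tends to a translate of the equilibrium.

The proof treats $v=\dt\eta$ as the basic unknown. For given $v$, the system \eqref{sys}--\eqref{mass} is a stationary problem for $U=(u,p,\eta,a)$. The position of the drop does not enter it, so translations cause no degeneracy. We solve it as $U=\Psi(v)$, and in particular $\eta=Z(v)$. The dynamics then reduce to $DZ(v)\dt v=v$.

The main point is that $D\Psi(v)$ remains bounded one derivative below the level at which $\Psi$ is defined. This property is stable under products and compositions, so it can be read off from the undifferentiated system. At the lower level the slope lies only in $H^{1/2}$, and we use a subspace of $H^{1/2}$ in which the contact angles still make sense.

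Several ingredients are borrowed. The two levels of regularity, and the use of the Stokes problem with prescribed normal velocity, come from \cite{GT}. The form $\fa$ below and the computations showing that it is symmetric and positive come from \cite{TW}. Contraction in a weak norm on a ball of a strong norm is a standard device, also used in \cite{ZT}. Writing slip conditions in terms of vorticity is classical \cite{CMR}, and Lemma \ref{dirichlet} is a special case of Kondrat'ev's theory \cite{KMR}. We prove all of these in the form needed and quote only textbook results.

Section \ref{sec:lin} inverts the linearized stationary problem. Section \ref{sec:nl} constructs $\Psi$, and Section \ref{sec:gwp} proves Theorem \ref{main}. The facts about weighted spaces are in Appendix \ref{app}.

\section{Linear analysis}\label{sec:lin}

\subsection{Weak formulation}

Let $H^{1/2}_*$ be the closed subspace of $H^{1/2}(-2\ell,2\ell)$ consisting of the functions that are constant on $(-2\ell,-\ell)$ and on $(\ell,2\ell)$. We call these constants $f(\pm\ell)$. A step function is not in $H^{1/2}$, so $f$ is determined by $f|_I$ and we may view $H^{1/2}_*$ as embedded in $H^{1/2}(I)$. It is the sum of the Lions--Magenes space $H^{1/2}_{00}$ and the space $\mathbb P_1$ of affine functions.

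Write $H^{-1/2}$ for the dual of $H^{1/2}(I)$. It consists of the elements of $H^{-1/2}(\R)$ supported in $\bar I$ \cite[Chapter 3]{Mc}. The primitives of such an element lie in $H^{1/2}_{\rm loc}(\R)$ and are constant on each side of $I$. Hence $f\mapsto f'$ maps $H^{1/2}_*$ boundedly onto $H^{-1/2}$, its kernel is the constants, and
\begin{equation}\label{ibp}
\bro{f',V}=fV\big|_{-\ell}^{\ell}-\int_IfV'\qquad\text{for }V\in H^1(I).
\end{equation}
We set $H^{3/2}_*=\{\eta\in H^1_0(I):\eta'\in H^{1/2}_*\}\subset H^{3/2}(I)$.

Let $\V=\{w\in H^1(\Omega_0;\R^2):w_2=0\text{ on }\Sigma_{0b}\}$. Let $\mathbb F\subset\V^*$ consist of the functionals
\[
w\mapsto\int_{\Omega_0}F\cdot w+\int_{\Sigma_0}F^+\cdot w+\int_{\Sigma_{0b}}F^-w_1,\qquad F\in W^0_\delta,\quad F^\pm\in W^{1/2}_\delta .
\]
They are bounded on $\V$ by Lemma \ref{weighted}(1). The functional determines the triple $(F,F^+,F^-)$, and we give it the norm of that triple. For a matrix field $B\in W^1_\delta$, Green's formula shows that
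\begin{equation}\label{green}
w\mapsto-\int_{\Omega_0}B:\na w\quad\text{has the triple}\quad(\na\cdot B,\,-BN_0,\,B_{12}).
\end{equation}
The unknown $U=(u,p,\eta,a)$ and the equations will be measured at two levels:
\begin{align*}
X_1&=(\V\cap W^2_\delta)\times W^1_\delta\times(W^{5/2}_\delta\cap H^1_0)\times\mathbb P_1,&Y_1&=\mathbb F\times W^1_\delta\times W^{3/2}_\delta\times\R^2,\\
X_0&=\V\times L^2\times H^{3/2}_*\times\mathbb P_1,&Y_0&=\V^*\times L^2\times H^{1/2}\times\R^2.
\end{align*}
For small $(U,v)\in X_1\times H^{3/2}$, define $J_1$ by \eqref{mass}. By Lemma \ref{product}, $\na\Pi$ is uniformly close to the identity. Define $\Phi(U,v)$ by
\begin{equation}\label{Phi}
\begin{aligned}
\bro{\Phi_1,w}&=-\int_{\Omega_0}\big(S_\A(p,u)J\A\big):\na w+\beta J_1\int_{\Sigma_{0b}}u_1w_1+\bro{(g\zeta-P_0)N-\sigma\tau',\,w|_{\Sigma_0}},\\
\Phi_2&=\na_\A\cdot u,\qquad\Phi_3=u\cdot N+a\zeta'-J_1v,\qquad\Phi_4^\pm=\ww(a(\pm\ell))\pm\big(\sigma\tau_1(\pm\ell)-[\gamma]\big).
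\end{aligned}
\end{equation}

\begin{lemma}\label{weak}
We have $\Phi(U,v)=0$ if and only if \eqref{sys} holds with $v$ in place of $\dt\eta$. In that case $a'=-J_1^2k[v]$.
\end{lemma}

\begin{proof}
The matrix $J\A$ is the cofactor matrix of $\na\Pi$. Its rows are divergence free, $J\A N_0=N$ on $\Sigma_0$, and $J\A e_2=J_1e_2$ on $\Sigma_{0b}$. Also $S_\A J\A\in W^1_\delta$ by Lemma \ref{product}. By \eqref{green} the triple of $\Phi_1$ is
\[
\Big(J\na_\A\cdot S_\A,\ \ (g\zeta-P_0)N-\sigma\tau'-S_\A N,\ \ J_1\big((S_\A)_{12}+\beta u_1\big)\Big),
\]
which gives the first claim. The second follows from
\[
0=\int_{\Omega_0}J\na_\A\cdot u=\int_Iu\cdot N=\int_I(J_1v-a\zeta')=J_1Mk[v]+a'M/J_1.\qedhere
\]
\end{proof}

\subsection{The Stokes problem}

By Korn's inequality, the form
\[
((u,w))=\frac\mu2\int_{\Omega_0}\mathbb Du:\mathbb Dw+\beta\int_{\Sigma_{0b}}u_1w_1
\]
is coercive on $\V$, since a rigid motion vanishing on $\Sigma_{0b}$ is zero. We first treat the normal stress $f$ as an independent unknown and set
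\[
\mathbb T(u,p,f)=\Big(w\mapsto((u,w))-\int_{\Omega_0}p\,\na\cdot w+\bro{f,w\cdot N_0},\ \ \na\cdot u,\ \ u\cdot N_0\Big).
\]

\begin{lemma}\label{stokes}
The map $Qw=(\na\cdot w,w\cdot N_0)$ takes $\V$ onto $\{(G,h)\in L^2\times H^{1/2}:\int_{\Omega_0}G=\int_Ih\}$. Moreover, both of the following are Fredholm operators of index zero:
\begin{align*}
\mathbb T&:\V\times L^2\times H^{-1/2}\to\V^*\times L^2\times H^{1/2},\\
\mathbb T&:(\V\cap W^2_\delta)\times W^1_\delta\times W^{1/2}_\delta\to\mathbb F\times W^1_\delta\times W^{3/2}_\delta .
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: The lower level.}
The smooth field $e=(-\zeta_0',x_2)/(\abs{\zeta_0'}^2+\zeta_0)$ belongs to $\V$ and satisfies $e\cdot N_0=1$ on $\Sigma_0$. Multiplying it by an $H^1$ extension of $h$ reduces the first claim to the case $h=0$. That case holds because the divergence maps $H^1_0$ onto the mean-zero functions in $L^2$ on a bounded Lipschitz domain \cite[Chapter IV]{BF}.

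The first component of $\mathbb T$ is $((u,\cdot))+Q^*(-p,f)$. By the Lax--Milgram lemma on $\ker Q$ and the closed range theorem, $\mathbb T$ has range $\V^*\times\operatorname{ran}Q$ and kernel $\{0\}\times\ker Q^*$. Its kernel and cokernel are therefore one-dimensional.

\emph{Step 2: Reduction to the vorticity.}
At the upper level, the first component of $\mathbb T$ has the triple $(\na\cdot S,\,fN_0-SN_0,\,S_{12}+\beta u_1)$, where $S=S(p,u)$. The unknown $f$ occurs only in the normal part of the second entry. We may thus discard $f$ together with that normal part.

Let $\omega=\p_1u_2-\p_2u_1$, $\pi=2\na\cdot u-p/\mu$ and $\na^\perp=(-\p_2,\p_1)$. Let $\nu_0$, $\tau_0$ and $\p_s$ be the unit normal, unit tangent and arclength derivative on $\Sigma_0$. Then
\begin{gather*}
\na\cdot S=-\mu(\na\pi+\na^\perp\omega),\qquad S_{12}=\mu\omega\ \text{ on }\Sigma_{0b},\\
\mathbb Du\,\nu_0\cdot\tau_0=2\p_s(u\cdot\nu_0)-2u\cdot\p_s\nu_0-\omega\ \text{ on }\Sigma_0.
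\end{gather*}
The terms $\beta u_1$ and $u\cdot\p_s\nu_0$ are compact, because $W^{3/2}_\delta$ embeds compactly in $H^{1/2}\subset W^{1/2}_\delta$. The term $\p_s(u\cdot\nu_0)$ is a bounded linear function of the component $u\cdot N_0$, so an automorphism of the target removes it. It therefore suffices to show that
\begin{equation}\label{model}
(u,\pi)\mapsto(F,\omega^+,\omega^-,G,h):=\big(\na\pi+\na^\perp\omega,\ \omega|_{\Sigma_0},\ \omega|_{\Sigma_{0b}},\ \na\cdot u,\ u\cdot N_0\big)
\end{equation}
has index zero as a map into $W^0_\delta\times W^{1/2}_\delta\times W^{1/2}_\delta\times W^1_\delta\times W^{3/2}_\delta$.

\emph{Step 3: Solution of \eqref{model}.}
The condition $\int G=\int h$ is necessary, and we assume it. By Lemma \ref{dirichlet}(1) there is exactly one $\omega\in W^1_\delta$ with $\Delta\omega=\p_1F_2-\p_2F_1$ and traces $\omega^\pm$. Then $F-\na^\perp\omega\in W^0_\delta$ is curl free, so it equals $\na\pi$ with $\pi$ unique up to a constant. Since $\pi\in W^{1,1}\subset L^2$, we have $\pi\in W^1_\delta$.

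By Lemma \ref{dirichlet}(2), choose $\phi\in W^3_\delta$ with $\Delta\phi=G$. We seek $u=\na\phi+\na^\perp\psi$, which requires
\[
\Delta\psi=\omega,\qquad(\psi|_{\Sigma_0})'=h-\na\phi\cdot N_0,\qquad(\psi|_{\Sigma_{0b}})'=-\p_2\phi .
\]
The last two right sides lie in $W^{3/2}_\delta$ and have equal integrals. By Lemma \ref{weighted}(3) they have primitives in $W^{5/2}_\delta$ that agree at $\pm\ell$, so Lemma \ref{dirichlet}(2) provides $\psi\in W^3_\delta$.

Finally, $u$ is unique, because the difference of two solutions is the gradient of a harmonic function with zero Neumann data. Hence \eqref{model} has one-dimensional kernel and cokernel.
\end{proof}

\subsection{Linearized energy-dissipation structure}

Put
\[
\xi_\eta=\eta+k[\eta]\zeta_0,\qquad\mathcal K\eta=g\eta+k[\eta]m-\sigma(b^{-3}\xi_\eta')' .
\]
We will see in Lemma \ref{Phitame} that $D_U\Phi(0,0)$ is the operator
\[
\mathbb LU=\Big(\mathbb T(u,p,\mathcal K\eta)+(0,0,a\zeta_0'),\ \ \big(\kappa a\mp\sigma b^{-3}\zeta_0'\xi_\eta'\big)(\pm\ell)\Big).
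\]
Its energy is the symmetric form
\[
\fa(\eta,\phi)=\int_I\Big(\sigma b^{-3}\xi_\eta'\xi_\phi'+g\eta\phi+k[\eta]m\phi+k[\phi]m\eta\Big),\qquad\eta,\phi\in H^1_0(I).
\]

\begin{lemma}\label{energy}
The form $\fa$ is coercive on $H^1_0$. Suppose that $U\in X_0$ satisfies $\mathbb LU=(0,0,v,0)$, and that $(w,\alpha,\phi)\in\V\times\mathbb P_1\times H^1_0$ satisfies $\na\cdot w=0$ and $w\cdot N_0+\alpha\zeta_0'=\phi$. Then
\begin{equation}\label{identity}
((u,w))+\kappa\sum_\pm(a\alpha)(\pm\ell)+\fa(\eta,\phi)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{equil} by $\zeta_0$ gives $P_0M-g\int\zeta_0^2=\sigma\int\abs{\zeta_0'}^2/b>0$. Hence
\[
\fa(\eta,\eta)=\int_I\Big(\sigma b^{-3}\abs{\xi_\eta'}^2+g(\eta-k[\eta]\zeta_0)^2\Big)+k[\eta]^2\Big(2P_0M-g\int_I\zeta_0^2\Big)
\]
controls $\|\xi_\eta'\|_{L^2}^2+k[\eta]^2$, and so it controls $\nm{\eta'}_{L^2}^2$.

Let $V=w\cdot N_0=\phi-\alpha\zeta_0'$. From $\int V=0$ we get $\alpha'=-k[\phi]$, and hence $V'=\xi_\phi'-\alpha\zeta_0''$. Testing the first component of $\mathbb LU$ with $w$ and using \eqref{ibp}, we find
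\[
((u,w))+\int_I\Big((g\eta+k[\eta]m)V+\sigma b^{-3}\xi_\eta'V'\Big)+\sigma b^{-3}\zeta_0'\xi_\eta'\alpha\Big|_{-\ell}^\ell=0 .
\]
By the last component of $\mathbb LU$, the boundary term equals $\kappa\sum_\pm(a\alpha)(\pm\ell)$. By \eqref{equil}, the terms of the integral that contain $\alpha$ add up to
\[
\int_I\alpha\big(m\xi_\eta'-(g\eta+k[\eta]m)\zeta_0'\big)=\int_I\alpha(m\eta)'=k[\phi]\int_Im\eta .
\]
The integral is therefore $\fa(\eta,\phi)$.
\end{proof}

\begin{theorem}\label{linear}
The operator $\mathbb L:X_j\to Y_j$ is an isomorphism for $j=0,1$. For $v\in H^{1/2}$ write $(u_v,p_v,\eta_v,a_v)=\mathbb L^{-1}(0,0,v,0)$. Then $\eta_v=-\Lambda^{-1}v$, where $\Lambda$ is positive and self-adjoint for an equivalent inner product $\fb$ on $H^{1/2}$. The operator $\Lambda$ has compact inverse, domain $H^{3/2}_*$, and form $\fa$ on $H^1_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: The index.}
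The map $\eta\mapsto(b^{-3}\eta')'$ is an isomorphism from $H^{3/2}_*$ to $H^{-1/2}$. Indeed, we integrate twice and fix the two constants by $\eta(\pm\ell)=0$. By Lemma \ref{weighted}(3) it is also an isomorphism from $W^{5/2}_\delta\cap H^1_0$ to $W^{1/2}_\delta$. The other terms of $\mathcal K$ are compact, so $\mathcal K$ has index zero at both levels. Now $\mathbb L$ is a finite rank perturbation of $U\mapsto(\mathbb T(u,p,\mathcal K\eta),a(\pm\ell))$. By Lemma \ref{stokes} it has index zero at both levels.

\emph{Step 2: Injectivity.}
Let $U\in X_0$ and $\mathbb LU=0$. Taking $(w,\alpha,\phi)=(u,a,0)$ in \eqref{identity} gives $u=0$ and $a=0$. Any $\phi\in H^1_0$ is admissible in \eqref{identity}, with $\alpha=-k[\phi]x_1$ and $w$ supplied by Lemma \ref{stokes}. Hence $\eta=0$. Then $p=0$, because the divergence maps $\V$ onto $L^2$. So $\mathbb L$ is an isomorphism at both levels.

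\emph{Step 3: The operator $\Lambda$.}
Define
\[
\fb(v,\phi)=((u_v,u_\phi))+\kappa\sum_\pm(a_va_\phi)(\pm\ell).
\]
This form is symmetric and bounded on $H^{1/2}$, and it is coercive because $v=u_v\cdot N_0+a_v\zeta_0'$. The embedding $H^1_0\subset H^{1/2}$ is dense and compact. So $\fa$ is the form of a positive self-adjoint operator $\Lambda$ on $(H^{1/2},\fb)$ with compact inverse.

Taking $(w,\alpha)=(u_\phi,a_\phi)$ in \eqref{identity} gives $\fa(\eta_v,\phi)=-\fb(v,\phi)$ for all $\phi\in H^1_0$. Thus $\eta_v=-\Lambda^{-1}v$, and $\Lambda^{-1}$ is bounded from $H^{1/2}$ into $H^{3/2}_*$. It is onto: if $\eta\in H^{3/2}_*$, then \eqref{ibp} shows that $\fa(\eta,\cdot)$ is bounded for the $H^{1/2}$ norm, so $\eta$ lies in the domain of $\Lambda$.
\end{proof}

Let $2\lambda>0$ be the least eigenvalue of $\Lambda$, and write $\nm{z}_{L^2_\lambda H}^2=\int_0^Te^{\lambda t}\nm{z(t)}_H^2\,dt$.

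\begin{lemma}\label{maxreg}
Let $0<T\le\infty$, $z_0\in H^1_0$ and $f\in L^2_\lambda H^{1/2}$. The problem $\dt z+\Lambda z=f$, $z(0)=z_0$, has a unique solution in $L^2_\lambda H^{3/2}_*$. It is continuous with values in $H^1_0$, and, uniformly in $T$,
\[
\sup_te^{\lambda t/2}\nm{z}_{H^1}+\nm z_{L^2_\lambda H^{3/2}_*}+\nm{\dt z}_{L^2_\lambda H^{1/2}}\ls\nm{z_0}_{H^1}+\nm f_{L^2_\lambda H^{1/2}} .
\]
\end{lemma}

\begin{proof}
Expand in eigenfunctions of $\Lambda$, so that each coefficient solves a scalar ODE. For finite sums, pairing the equation with $\Lambda z$ gives $\frac d{dt}\fa(z,z)+\fb(\Lambda z,\Lambda z)\le\fb(f,f)$. Since $\fb(\Lambda z,\Lambda z)\ge2\lambda\fa(z,z)$, we obtain
\[
\frac d{dt}\big(e^{\lambda t}\fa(z,z)\big)+\frac12e^{\lambda t}\fb(\Lambda z,\Lambda z)\le e^{\lambda t}\fb(f,f).
\]
Integrate, bound $\dt z$ from the equation, and pass to the limit.
\end{proof}

\section{Nonlinear estimates}\label{sec:nl}

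A \emph{pair} $(E_1,E_0)$ consists of Banach spaces with $E_1$ continuously embedded in $E_0$. A finite-dimensional space is paired with itself. Let $(E_1,E_0)$ and $(F_1,F_0)$ be pairs, and let $O\subset E_1$ be open. We call $\varphi:O\to F_1$ \emph{tame} if it is $C^2$ and each $D\varphi(x)$ has an extension in $\mathcal L(E_0,F_0)$ that is a $C^1$ function of $x\in O$. The extension is again written $D\varphi(x)$. Below it is always the one obtained by formal differentiation.

\begin{lemma}\label{tame}
Sums, tuples and compositions of tame maps are tame. So are the following.
\begin{enumerate}
\item Constants, linear maps bounded at both levels, and $C^2$ maps between finite-dimensional spaces.
\item Bounded bilinear maps $E_1\times F_1\to G_1$ that extend boundedly to $E_1\times F_0\to G_0$ and to $E_0\times F_1\to G_0$.
\item The maps $x\mapsto x^{-1}$ and $x\mapsto x^{-1/2}$ near the unit of a commutative Banach algebra $E_1$ whose product satisfies (2).
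\end{enumerate}
\end{lemma}

\begin{proof}
For compositions use $D(\varphi\circ\psi)(x)=D\varphi(\psi(x))D\psi(x)$ at both levels. Sums, tuples and (1) are clear. In (2) the derivative at $(x,y)$ is $(\dot x,\dot y)\mapsto\dot xy+x\dot y$, which at both levels is a bounded linear function of $(x,y)$. In (3) the derivative is multiplication by an element of $E_1$ given by a convergent power series in $x-1$.
\end{proof}

\begin{lemma}\label{Phitame}
Near the origin, $\Phi$ is tame from $(X_1\times H^{3/2},X_0\times H^{1/2})$ to $(Y_1,Y_0)$. Moreover $\Phi(0,0)=0$ and $D\Phi(0,0)(U,v)=\mathbb LU-(0,0,v,0)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{tame}, using the products in Lemma \ref{product} and the spaces $\mathcal M$ and $L^{\bar q}$ of Appendix \ref{app}.

\emph{Step 1: Bulk terms.}
The scalar $J_1$ is tame. The map $\eta\mapsto\na(\chi\bar\eta)$ is linear and bounded into the pair $(\mathcal M,L^{\bar q})$, so $J$ and $\A$ are tame with values in that pair. The functions $\na u$ and $p$ take values in $(W^1_\delta,L^2)$, and multiplication
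\[
(\mathcal M,L^{\bar q})\times(W^1_\delta,L^2)\to(W^1_\delta,L^2)
\]
satisfies (2). Hence $\Phi_2$ and $S_\A J\A$ are tame into $(W^1_\delta,L^2)$. By \eqref{green}, the bulk term of $\Phi_1$ is tame into $(\mathbb F,\V^*)$.

\emph{Step 2: Boundary terms.}
Write $\tau=b^{-1}(J_1,\zeta')\big(b^{-2}(J_1^2+\abs{\zeta'}^2)\big)^{-1/2}$. By (2) and (3), the functions $\zeta$, $N$ and $\tau$ are tame into $(W^{3/2}_\delta,H^{1/2}_*)$. The values at $\pm\ell$ are bounded functionals on this pair and $\ww\in C^2$, so $\Phi_4$ is tame. Also, $\tau'$ is tame into $(W^{1/2}_\delta,H^{-1/2})$.

The traces of $u$ take values in $(W^{3/2}_\delta,H^{1/2})$. By (2), the functions $\Phi_3$, $J_1u_1$ and $(g\zeta-P_0)N$ are tame into that pair. Finally, boundary forces in $(W^{1/2}_\delta,H^{-1/2})$ define elements of $(\mathbb F,\V^*)$, so the boundary terms of $\Phi_1$ are tame.

\emph{Step 3: Linearization.}
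The identity $\Phi(0,0)=0$ is \eqref{equil}. Write $k=k[\eta]$. At the origin, the derivatives of $J_1$, $N$ and $\tau$ are $-k$, $-(\eta',k)$ and $b^{-3}\xi_\eta'N_0$. Since $\sigma b^{-3}N_0'=(m,0)$, the derivative of the surface force is
\[
g\eta N_0+m(\eta',k)-\sigma(b^{-3}\xi_\eta'N_0)'=\big(g\eta-\sigma(b^{-3}\xi_\eta')'\big)N_0+m(\eta'-\xi_\eta',k)=(\mathcal K\eta)N_0 .
\]
The formula for the derivative of $\tau$ also gives that of $\Phi_4$. Each remaining term is linear in $(u,p,a,v)$, so it is linearized by setting $\eta=0$ in its coefficients.
\end{proof}

\begin{theorem}\label{reduction}
There is a tame map $\Psi$ from $(H^{3/2},H^{1/2})$ to $(X_1,X_0)$, defined near $0$, such that for $(U,v)$ near the origin of $X_1\times H^{3/2}$,
\[
\Phi(U,v)=0\iff U=\Psi(v).
\]
At such a zero, $(\dot U,\dot v)\in X_0\times H^{1/2}$ satisfies $D\Phi(U,v)(\dot U,\dot v)=0$ if and only if $\dot U=D\Psi(v)\dot v$. If $Z$ denotes the $\eta$ component of $\Psi$, then $DZ(v):H^{1/2}\to H^{3/2}_*$ is invertible, and
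\[
\mathcal F(v):=DZ(v)^{-1}v
\]
is a $C^1$ map from a neighborhood of $0$ in $H^{3/2}_*$ to $H^{1/2}$, with $\mathcal F(0)=0$ and $D\mathcal F(0)=-\Lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{linear} and Lemma \ref{Phitame}, $D_U\Phi$ is invertible at both levels near the origin. The implicit function theorem at the upper level gives $\Psi\in C^2$ with
\[
D\Psi(v)=-D_U\Phi(\Psi(v),v)^{-1}D_v\Phi(\Psi(v),v).
\]
Read at the lower level, this formula extends $D\Psi(v)$ to $\mathcal L(H^{1/2},X_0)$ with $C^1$ dependence on $v$, and it identifies the kernel of $D\Phi$. In particular $DZ(0)=-\Lambda^{-1}$ is invertible. Hence $v\mapsto DZ(v)^{-1}\in\mathcal L(H^{3/2}_*,H^{1/2})$ is $C^1$ near $0$, and the claims about $\mathcal F$ follow.
\end{proof}

\section{Well-posedness and decay}\label{sec:gwp}

We first solve the reduced equation. In the next theorem $T=\infty$, and
\[
[v]=\nm v_{L^2_\lambda H^{3/2}_*}+\nm{\dt v}_{L^2_\lambda H^{3/2}_*}.
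\]

\begin{theorem}\label{ode}
Let $v_0\in H^{3/2}_*$ satisfy $\mathcal F(v_0)\in H^1_0$, and suppose that $\varepsilon_0=\nm{v_0}_{H^{3/2}_*}+\nm{\mathcal F(v_0)}_{H^1}$ is sufficiently small. Then $\dt v=\mathcal F(v)$, $v(0)=v_0$, has a global solution with
\begin{equation}\label{vest}
\sup_{t\ge0}e^{\lambda t/2}\Big(\nm v_{H^{3/2}_*}+\nm{\dt v}_{H^1}\Big)+[v]+\nm{\dt^2v}_{L^2_\lambda H^{1/2}}\ls\varepsilon_0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal R(v)=\mathcal F(v)+\Lambda v$, and let $K=\{v:[v]\le\rho,\ v(0)=v_0\}$. This set contains $e^{-\lambda t}v_0$ when $\varepsilon_0\ll\rho$, and it is closed in $L^2_\lambda H^{3/2}_*$ by weak compactness. The Sobolev inequality in time gives $\sup_te^{\lambda t/2}\nm v_{H^{3/2}_*}\ls[v]$. So the elements of $K$ take values in a ball on which $\nm{D\mathcal R}\le\varepsilon$, where $\varepsilon\to0$ as $\rho\to0$.

Given $v\in K$, use Lemma \ref{maxreg} to solve
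\[
\dt z+\Lambda z=D\mathcal R(v)\dt v,\qquad z(0)=\mathcal F(v_0),
\]
and put $\mathcal Sv=v_0+\int_0^tz$. Integrating in time gives $(\dt+\Lambda)\mathcal Sv=\mathcal R(v)$. Lemma \ref{maxreg}, applied to these two equations, yields
\begin{gather*}
[\mathcal Sv]+\sup_te^{\lambda t/2}\nm{\dt\mathcal Sv}_{H^1}+\nm{\dt^2\mathcal Sv}_{L^2_\lambda H^{1/2}}\le C(\varepsilon_0+\varepsilon[v]),\\
\nm{\mathcal Sv-\mathcal S\tilde v}_{L^2_\lambda H^{3/2}_*}\le C\varepsilon\nm{v-\tilde v}_{L^2_\lambda H^{3/2}_*}.
\end{gather*}
Fix $\rho$ so that $C\varepsilon\le1/2$, and assume $C\varepsilon_0\le\rho/2$. Then $\mathcal S$ is a contraction of $K$. Its fixed point solves the equation, and the first inequality gives \eqref{vest}.
\end{proof}

We can now state compatibility precisely. Denote the initial values of $U$, $\dt U$, $\dt\eta$ and $\dt^2\eta$ by $U_0$, $U_1$, $v_0$ and $v_1$, so that $v_0$ is the $\eta$ component of $U_1$. The data are compatible if \eqref{mass} holds at $t=0$ and
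\begin{equation}\label{compat}
(U_0,U_1,v_1)\in X_1\times X_0\times H^1_0,\qquad\Phi(U_0,v_0)=0,\qquad D\Phi(U_0,v_0)(U_1,v_1)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: Existence.}
Since $\nm{U_0}_{X_1}^2+\nm{v_0}_{H^{3/2}}^2\ls\vartheta$, Theorem \ref{reduction} turns \eqref{compat} into $U_0=\Psi(v_0)$ and $U_1=D\Psi(v_0)v_1$. The $\eta$ component of the second identity is $v_0=DZ(v_0)v_1$. Hence $\mathcal F(v_0)=v_1$ and $\varepsilon_0^2\ls\nm{v_1}_{H^1}^2\le\en(0)$.

Let $v$ be given by Theorem \ref{ode}, and set $U=(u,p,\eta,a)=\Psi(v)$. Then
\[
\dt\eta=DZ(v)\mathcal F(v)=v .
\]
Define $l$ and $r$ by integrating $a(-\ell)$ and $a(\ell)$ from their initial values. By Lemma \ref{weak},
\[
\dt\frac{R-L}{2\ell}=a'=\dt(1+k[\eta])^{-1}.
\]
So the two expressions for $J_1$, which agree at $t=0$, agree for all time. By Lemma \ref{weak} again, \eqref{sys} holds. The data are attained by construction.

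\emph{Step 2: The estimate.}
Tameness of $\Psi$ allows us to differentiate $\dt U=D\Psi(v)\dt v$ once more in $X_0$, and it gives
\begin{gather*}
\nm U_{X_1}\ls\nm v_{H^{3/2}},\qquad\nm{\dt U}_{X_1}\ls\nm{\dt v}_{H^{3/2}},\qquad\nm{\dt U}_{X_0}\ls\nm{\dt v}_{H^{1/2}},\\
\nm{\dt^2U}_{X_0}\ls\nm{\dt^2v}_{H^{1/2}}+\nm{\dt v}_{H^{3/2}}\nm{\dt v}_{H^{1/2}} .
\end{gather*}
The velocity $u$ is continuous on $\bar\Omega_0$. At the corners $u_2=v=0$ and $\zeta'\ne0$, so $\Phi_3=0$ forces $u(\pm\ell,0)=(a(\pm\ell),0)$. In addition, $\eta\mapsto\eta'(\pm\ell)$ is bounded on $H^{3/2}_*$. Therefore $c_j\ls\|\dt^jU\|_{X_0}^2$ for $j\le2$. Using $H^{k-1/2}\subset W^{k-1/2}_\delta$ and $\nm{\dt v}_{H^{1/2}}\ls1$, we conclude that
\[
\en\ls\nm v_{H^{3/2}}^2+\nm{\dt v}_{H^1}^2,\qquad\di\ls\nm v_{H^{3/2}}^2+\nm{\dt v}_{H^{3/2}}^2+\nm{\dt^2v}_{H^{1/2}}^2 .
\]
Now \eqref{est} follows from \eqref{vest}.

\emph{Step 3: Uniqueness.}
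Let $\tilde U$ be a solution on $[0,T]$ with the same data, and put $\tilde v=\dt\tilde\eta$. Its dissipation is integrable, so $(\tilde U,\tilde v)$ is continuous in $X_1\times H^{3/2}$. Suppose that the two solutions agree up to a time $t_0<T$. On a short interval $[t_0,t_1]$ we then have $\tilde U=\Psi(\tilde v)$ and $\nm{\tilde v}_{H^{3/2}}\ls\sqrt\vartheta$. There $z=\eta-\tilde\eta=Z(v)-Z(\tilde v)$ satisfies
\[
z=\Gamma\dt z,\qquad\Gamma=\int_0^1DZ\big(\tilde v+y(v-\tilde v)\big)\,dy .
\]
Thus $\dt z+\Lambda z=(1+\Lambda\Gamma)\dt z$ and $z(t_0)=0$. The operator $1+\Lambda\Gamma$ has norm $O(\sqrt\vartheta)$ on $H^{1/2}$, so Lemma \ref{maxreg} gives $z=0$ on $[t_0,t_1]$. Consequently $\tilde v=v$ and $\tilde U=U$ there. By continuity the two solutions, including $l$ and $r$, agree on $[0,T]$.

\emph{Step 4: Compatibility is necessary.}
Take any solution with $\en(0)\le\vartheta$, and put $v=\dt\eta$. As in Step 3, for small times $U=\Psi(v)$, so $\dt U=D\Psi(v)\dt v$ for almost every such time. Since $\di$ is integrable, $\dt U$ is continuous in $H^1\times L^2\times H^{3/2}\times\mathbb P_1$ and $\dt v$ is continuous in $W^{1/2}_\delta$. As $\dt v$ is also bounded in $H^1_0$, compactness shows that it is continuous in $H^{1/2}$ and that $v_1\in H^1_0$. Letting $t\to0$ gives $U_1=D\Psi(v_0)v_1\in X_0$, and \eqref{compat} follows.
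\end{proof}

The proof also describes all small compatible data. By the inverse function theorem, each small $v_1\in H^1_0$ determines $v_0=\mathcal F^{-1}(v_1)$, and then $U_0=\Psi(v_0)$ and $U_1=D\Psi(v_0)v_1$. Up to translation, the data are therefore freely parametrized by $\dt^2\eta(0)$.

\appendix
\section{Analysis tools}\label{app}

\subsection{Weighted Sobolev spaces}

Let $d(x)$ be the minimum of $\ell$ and the distance from $x$ to the corners $(\pm\ell,0)$. On $\Omega_0$ it is comparable to that distance, to $\ell-\abs{x_1}$, and to $\zeta_0(x_1)$. Define
\[
\nm f_{W^k_\delta}^2=\sum_{j\le k}\|d^\delta\na^jf\|_{L^2(\Omega_0)}^2,\qquad\nm f_{V^k_\delta}^2=\sum_{j\le k}\|d^{\delta-k+j}\na^jf\|_{L^2(\Omega_0)}^2 .
\]
The space $W^{k-1/2}_\delta$ consists of the traces of $W^k_\delta$ on $\Sigma_0$, with the quotient norm. Traces on $\Sigma_{0b}$ give the same space, because the smooth involution $x\mapsto(x_1,\zeta_0(x_1)-x_2)$ exchanges the two sides. Clearly $H^{k-1/2}\subset W^{k-1/2}_\delta$.

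We use Hardy's inequality in the following form \cite[Section 7.1]{KMR}. First, $W^1_\delta=V^1_\delta$. Second, for $k=2,3$ we have $W^k_\delta\subset C^{k-2}(\bar\Omega_0)$, and $V^k_\delta$ is the subspace of functions whose derivatives of order at most $k-2$ vanish at the corners. The norms are equivalent in each case. Since $\abs{\na^j\chi}\ls d^{-j}$, multiplication by $\chi$ is bounded on $V^k_\delta$.

Cover $I$ by a Whitney family of overlapping intervals $I_n$, whose lengths are comparable to their distances from $\pm\ell$. Let $\Omega^n$ be the part of $\Omega_0$ above $I_n$. After dilation to unit size, the sets $\Omega^n$ are uniformly Lipschitz, with uniformly smooth tops and bottoms. Finally, fix exponents
\[
\frac12<s<1-\frac\delta2,\qquad q=\frac4{3-2s}\in\Big(2,\frac2\delta\Big),\qquad\frac1q+\frac1{\bar q}=\frac12 .
\]

\begin{lemma}\label{weighted}
The following hold, with the corresponding bounds.
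\begin{enumerate}
\item If $f\in W^1_\delta$, then $d^\delta f\in L^\varrho$ for all $\varrho<\infty$, and $f\in L^\varrho$ for $\varrho<2/\delta$. For some $\varrho>1$ we have $W^0_\delta\subset L^\varrho(\Omega_0)$ and $W^{1/2}_\delta\subset L^\varrho(I)$.
\item $W^{3/2}_\delta\subset H^s$ and $W^{5/2}_\delta\subset H^{1+s}$.
\item For $k=1,2$, $f\in W^{k+1/2}_\delta$ if and only if $f'\in W^{k-1/2}_\delta$.
\item Any two functions in $W^{1/2}_\delta$ are the traces on $\Sigma_0$ and $\Sigma_{0b}$ of one function in $W^1_\delta$. Any two functions in $W^{5/2}_\delta$ that agree at $\pm\ell$ are the traces of one function in $W^3_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Hardy's inequality gives $d^\delta f\in H^1$, and $d^{-\delta}\in L^\varrho$ for $\varrho<2/\delta$. The claims follow from the Sobolev, H\"older and trace inequalities.

For (3), applying $\p_1+\zeta_0'\p_2$ to an extension of $f$ gives one implication. For the other, subtract a polynomial from $f$ so that $f(\pm\ell)=0$ and $f'$ is the trace of a function in $V^k_\delta$. The usual trace and extension theorems on the dilated sets $\Omega^n$, with a partition of unity, show that the traces $h$ of $V^k_\delta$ are characterized by the finiteness of
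\[
\int_Id^{2\delta-2k+1}h^2+\sum_n\abs{I_n}^{2\delta}\,|h^{(k-1)}|_{\dot H^{1/2}(I_n)}^2 .
\]
The sum is the same for $(f,k+1)$ as for $(f',k)$. The one-dimensional Hardy inequality gives $\int d^{2\delta-2k-1}f^2\ls\int d^{2\delta-2k+1}\abs{f'}^2$. So $f$ is the trace of a function in $V^{k+1}_\delta$.

For (2), choose $\varrho<2/\delta$ with $s<1-1/\varrho$. By (1) we have $W^2_\delta\subset W^{1,\varrho}$, whose traces lie in $W^{1-1/\varrho,\varrho}(I)\subset H^s$. The second embedding then follows from (3).

For (4), let $F^+$ and $F^-$ extend the data from the top and bottom, and take $F^-+\chi(F^+-F^-)$. In the second case we first arrange that $F^+-F^-\in V^3_\delta$. To do so, add affine multiples of $x_2-\zeta_0$ to $F^+$ and of $x_2$ to $F^-$ so that the gradients agree at both corners. This is possible because $N_0(\pm\ell)$ and $e_2$ are linearly independent.
\end{proof}

\subsection{Product estimates}

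Let $\mathcal M$ be the space of $c\in L^\infty(\Omega_0)$ with $\na c\in L^q+d^{-1}L^\infty$, with its natural norm.

\begin{lemma}\label{product}
The following hold, with the corresponding bounds.
\begin{enumerate}
\item $\mathcal M$ is a Banach algebra, $\mathcal M\cdot W^1_\delta\subset W^1_\delta$, and $L^{\bar q}\cdot W^1_\delta\subset L^2$.
\item $W^{3/2}_\delta$ is a Banach algebra. It embeds in $H^{1/2}_*$ with the usual endpoint values, and it multiplies both $H^{1/2}$ and $H^{1/2}_*$.
\item The map $\eta\mapsto\na(\chi\bar\eta)$ takes $W^{5/2}_\delta\cap H^1_0$ to $\mathcal M$ and $H^{3/2}\cap H^1_0$ to $L^{\bar q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the Leibniz rule shows that $\mathcal M$ is an algebra. If $f\in W^1_\delta$, then $d^\delta f\in L^{\bar q}$ and $d^{\delta-1}f\in L^2$, so $d^\delta f\na c\in L^2$ for $c\in\mathcal M$. The last inclusion holds because $W^1_\delta\subset L^q$.

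For (2), we have $W^2_\delta\subset W^{1,q}\subset\mathcal M$. By (1), $W^2_\delta$ is an algebra, and hence so is its trace space. Since $1/2<s<1$, extension by the endpoint values maps $H^s(I)$ into $H^s(-2\ell,2\ell)$, and $H^s\cdot H^{1/2}\subset H^{1/2}$ on any interval. Now use Lemma \ref{weighted}(2).

For (3), the Poisson extension gains half a derivative on bounded sets, $\bar\eta$ vanishes at the corners, and
\[
\abs{\na(\chi\bar\eta)}\ls\abs{\na\bar\eta}+d^{-1}\abs{\bar\eta},\qquad\abs{\na^2(\chi\bar\eta)}\ls\abs{\na^2\bar\eta}+d^{-1}\abs{\na\bar\eta}+d^{-2}\abs{\bar\eta}.
\]
In the first case $\bar\eta\in H^{s+3/2}\subset W^{2,q}\subset C^1(\bar\Omega_0)$, so $\abs{\bar\eta}\ls d$. In the second case $\bar\eta\in H^2\subset W^{1,\bar q}\cap C^{0,1-1/\bar q}$, so $d^{-1}\abs{\bar\eta}\ls d^{-1/\bar q}\in L^{\bar q}$.
\end{proof}

\subsection{The Dirichlet problem}

\begin{lemma}\label{dirichlet}
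The following hold.
\begin{enumerate}
\item Given a vector field $F\in W^0_\delta$ and data in $W^{1/2}_\delta$ on each side, there is a unique $\phi\in W^1_\delta$ with these traces and $\Delta\phi=\na\cdot F$.
\item Given $G\in W^1_\delta$ and data in $W^{5/2}_\delta$ on each side that agree at $\pm\ell$, there is $\phi\in W^3_\delta$ with these traces and $\Delta\phi=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{weighted}(4) we may assume that the boundary data vanish. Seen from either corner, $\Omega_0$ lies in a quadrant. Apply Poincar\'e's inequality on quarter circles of radius less than $\ell$ about the corners. This gives $\nm{\psi\na d/d}_{L^2}\le\frac12\nm{\na\psi}_{L^2}$ for $\psi\in H^1_0(\Omega_0)$.

For $\abs\alpha<2$, the form $B(\varphi,\psi)=\int\na(d^{-\alpha}\varphi)\cdot\na(d^\alpha\psi)$ is therefore bounded on $H^1_0$, and it is coercive:
\[
B(\psi,\psi)=\nm{\na\psi}_{L^2}^2-\alpha^2\nm{\psi\na d/d}_{L^2}^2\ge(1-\alpha^2/4)\nm{\na\psi}_{L^2}^2 .
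\]
By the Lax--Milgram lemma, $\Delta\phi=f$ has a unique solution with $d^\alpha\phi\in H^1_0$ whenever $\psi\mapsto\bro{f,d^\alpha\psi}$ is bounded on $H^1_0$. The choice $\alpha=\delta$ proves (1).

For (2) take $\alpha=\delta-2$. This is allowed because $Gd^{\delta-2}\psi=(d^{\delta-1}G)(\psi/d)$ is a product of two $L^2$ functions. We obtain a solution with $d^{\delta-3}\phi\in L^2$. The local $H^3$ estimate for the Dirichlet problem at a smooth boundary, applied after dilation, gives
\[
\nm\phi_{V^3_\delta(\Omega^n)}\ls\nm G_{V^1_\delta(\tilde\Omega^n)}+\|d^{\delta-3}\phi\|_{L^2(\tilde\Omega^n)},
\]
where $\tilde\Omega^n$ is the union of $\Omega^n$ and its neighbors. Squaring and summing over $n$ shows that $\phi\in V^3_\delta\subset W^3_\delta$.
\end{proof}

\end{document}
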